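\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\dmu}{\,\mathrm d\mu}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Local foliations by surfaces of Willmore type]{Local foliations by surfaces of Willmore type: degenerate points and uniqueness without an energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
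We study foliations of a punctured neighborhood of a point in a Riemannian three-manifold by area-constrained Willmore spheres whose area decreases towards the point. We prove that the leaves always become round, with no assumption on their energy or curvature. At a degenerate critical point of the scalar curvature, existence and the number of such foliations are governed by the critical points of a polynomial in the unit ball of the kernel of the Hessian. For analytic metrics we give a necessary and sufficient condition for the existence of a uniformly centered foliation. Examples show that a point can carry several foliations, and that a closed manifold can carry none.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian three-manifold. This paper is about small closed surfaces $\Sigma\subset M$ that are critical for
\[
\CF(\Sigma)=\frac14\int_\Sigma H^2\dmu
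\]
among surfaces of the same area. Such a surface is said to be \emph{of Willmore type}. It satisfies
\begin{equation}\label{eq:main}
\Delta H+H|\mathring A|^2+H\Ric(\nu,\nu)+\lambda H=0
\end{equation}
for a constant $\lambda$, where $\nu$ is the normal, $H$ the trace of the second fundamental form $A$, and $\mathring A$ its trace free part. Equivalently, the first variation of $\CF$ is $\lambda/2$ times that of the area.

\begin{definition}
A \emph{Willmore foliation at $p\in M$} is a family $\Sigma_t=F(S^2\times\{t\})$ of surfaces of Willmore type, where $F:S^2\times(0,t_0)\to U\setminus\{p\}$ is a diffeomorphism onto a punctured neighborhood of $p$, $\Sigma_t\to p$ as $t\to0$, and the area $|\Sigma_t|$ is nondecreasing in $t$. It is \emph{uniformly centered} if $\dist(p,\Sigma_t)\ge c\diam\Sigma_t$ for some $c>0$ and all small $t$. We identify two foliations if they have the same leaves near $p$.
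\end{definition}

Building on Ye's work on constant mean curvature \cite{Ye}, Lamm, Metzger and Schulze \cite{LMS} and, independently, Ikoma, Malchiodi and Mondino \cite{IMM} constructed such a foliation, with the leaves labeled by their area, at every non-degenerate critical point of the scalar curvature $\Sc$. In \cite{IMM} it is shown to be unique among foliations with $\sup_t\CF(\Sigma_t)<8\pi$. This threshold comes from a theorem of Laurain and Mondino \cite{LauM}, which extends \cite{LM}: spheres of Willmore type that converge to a point and satisfy $\limsup\CF<8\pi$ converge after rescaling, smoothly along a subsequence, to a round sphere, and the point is critical for $\Sc$. The preprint \cite{Huang} obtains the last conclusion for embedded spheres under an arbitrary energy bound.

The authors of \cite{IMM} ask whether every critical point of $\Sc$ carries a foliation, and what can be said about uniqueness and multiplicity. The theorems above say nothing about existence when $\nabla^2\Sc(p)$ has a kernel, for instance in a scalar flat manifold. Here we treat degenerate points, and we remove the energy hypothesis.

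To state the results, let $Z=\Ric-\frac13\Sc\,g$ and
\[
E=\tfrac1{10}\Delta\Sc+\tfrac2{15}|Z|^2 .
\]
We use normal coordinates at $p$. A standard reduction gives spheres $\Sigma(r,\tau)$ of area $4\pi r^2$ and center $\tau$, and a smooth function
\[
G(r,\tau)=\Sc(\tau)+r^2E(\tau)+O(r^4),
\]
such that $\Sigma(r,\tau)$ is of Willmore type exactly if $\p_\tau G(r,\tau)=0$. If $\nabla\Sc(p)=0$, let $N=\ker\nabla^2\Sc(p)\subset T_pM$ and let $B^N$ be its open unit ball. In section~\ref{sec:equation} we extract from the Taylor series of $G$ a polynomial $P$ on $N$, the \emph{leading polynomial} at $p$. It is given by
\begin{equation}\label{eq:cubic}
P(\xi)=\tfrac16\nabla^3\Sc(p)(\xi,\xi,\xi)+\langle\nabla E(p),\xi\rangle
\end{equation}
unless this expression vanishes identically on $N$. If $N=\{0\}$, the origin counts as a non-degenerate critical point of $P$.

\begin{theorem}\label{thm:main}
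There is no Willmore foliation at $p$ unless $\nabla\Sc(p)=0$. If $\nabla\Sc(p)=0$, the following hold.
\begin{enumerate}[(i)]
\item If there is a Willmore foliation at $p$, then $P$ has a critical point in the closure of $B^N$.
\item For each non-degenerate critical point $\xi\in B^N$ of $P$ there is exactly one Willmore foliation at $p$ whose leaves of area $4\pi r^2$, scaled by $1/r$, converge to the unit sphere with center $\xi$.
\item If the critical points of $P$ in the closure of $B^N$ are non-degenerate and lie in $B^N$, then there are no other Willmore foliations at $p$.
\end{enumerate}
\end{theorem}

For $N=\{0\}$ this is the existence theorem of \cite{LMS,IMM}, together with uniqueness among all Willmore foliations. Another special case is the following.

\begin{corollary}\label{cor:bott}
Suppose that near $p$ the critical points of $\Sc$ form a submanifold $Y\ni p$ with $T_pY=N$. If $p$ is not critical for $E|_Y$, there is no Willmore foliation at $p$. If $p$ is a non-degenerate critical point of $E|_Y$, there is exactly one. In particular, if $\Sc$ is constant, these statements hold with $|Z|^2$ in place of $E|_Y$.
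\end{corollary}

Non-existence and uniqueness rest on the next theorem, which reduces the problem to finite dimensions for every smooth metric.

\begin{theorem}\label{thm:round}
The leaves of any Willmore foliation at $p$, translated and scaled to area $4\pi$, converge smoothly to the unit sphere as $t\to0$. The Willmore foliations at $p$ are precisely the families $r\mapsto\Sigma(r,\tau(r))$ with positive outward normal speed, where $\tau$ is a smooth curve on an interval $(0,r_0)$ with $\p_\tau G(r,\tau(r))=0$ and $\tau(r)\to0$ as $r\to0$.
\end{theorem}

For analytic metrics no non-degeneracy is needed at all.

\begin{theorem}\label{thm:analytic}
If $g$ is real analytic near $p$, the following are equivalent.
\begin{enumerate}[(a)]
\item There is a uniformly centered Willmore foliation at $p$.
\item There is a sequence of embedded spheres $\Sigma_k\to p$ of Willmore type that enclose $p$, with $\limsup\CF(\Sigma_k)<8\pi$ and $\dist(p,\Sigma_k)\ge c\diam\Sigma_k$ for some $c>0$.
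\item There are an integer $n\geq1$ and a formal power series $\eta\in\bR[[s]]^3$ with $|\eta(0)|<1$ and $\p_\tau G(s^n,s^n\eta(s))=0$.
\end{enumerate}
\end{theorem}

Finally, we show that existence and uniqueness can fail at degenerate points, and that Theorem~\ref{thm:analytic} is false for smooth metrics.

\begin{theorem}\label{thm:examples}
\begin{enumerate}[(i)]
\item There is an analytic metric with exactly eight Willmore foliations at $p$. There is another one with none, for which $p$ is a strict local maximum of $\Sc$.
\item The three-torus has analytic metrics, arbitrarily close to a flat one, with no Willmore foliation at any point.
\item There is a smooth metric on $\bR^3$ that agrees with the Euclidean metric to infinite order at $0$ and has no Willmore foliation at $0$. Thus for smooth metrics the Taylor series at $p$ does not decide existence.
\end{enumerate}
\end{theorem}

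Sections~\ref{sec:expansion} and~\ref{sec:equation} construct $G$ and $P$. Section~\ref{sec:foliation} contains the existence proofs. The main new argument is in section~\ref{sec:uniqueness}: the leaves of a Willmore foliation have bounded energy, and no leaf can have two nearby sheets, which excludes necks and multiple bubbles. The examples are in section~\ref{sec:examples}.

\subsection*{Remarks}
The reduction goes back to \cite{Ye} and was carried out for the present problem in \cite{LMS,IMM}. Pacard and Xu \cite{PX} used a reduced function to find constant mean curvature spheres without a non-degeneracy assumption. The coefficient $E$ is contained in the expansion of the Hawking mass by Mondino and Templeton-Browne \cite{MT}. The principle that spheres foliate when their centers move more slowly than their radii grow appears in the work of Metsch \cite{Metsch} on half-spheres and of Pe\~nuela Diaz \cite{PD} on the Hawking energy.

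Two points remain open. First, we give no explicit criterion for the borderline foliations that are not uniformly centered. They can occur only if $P$ has a critical point on $\p B^N$. Second, the monotonicity of the area, which is built into the statements of \cite{LMS,IMM}, is used only to bound the energy in Lemma~\ref{lem:energy}. It can therefore be replaced by any energy bound, but we do not know whether it can simply be dropped.

\section{The Willmore functional on perturbed geodesic spheres}
\label{sec:expansion}

We adopt the setup of \cite[Section 3]{LMS}. Normal coordinates identify a neighborhood of $p$ with a ball about $0\in\bR^3$, and $\delta$ denotes the Euclidean metric. For small $\tau$ let $e_j^\tau$ be the radial parallel transport of the standard basis to $\tau$, and put
\[
F_\tau(y)=\exp_\tau(y^je_j^\tau),\qquad g^{r,\tau}_{ij}(x)=(F_\tau^*g)_{ij}(rx)\quad(|x|\le2).
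\]
The metric $g^{r,\tau}=\delta+O(r^2)$ depends smoothly on $(r,\tau)$, for both signs of $r$. For small $\varphi\in C^{4,\frac12}(S^2)$ let $S_\varphi=\{(1+\varphi(x))x:x\in S^2\}$. Let $\CF(r,\tau,\varphi)$ and $\CA(r,\tau,\varphi)$ be its energy and area with respect to $g^{r,\tau}$, and let $\CF',\CA'$ be their $L^2(S^2)$-gradients in $\varphi$. For $r>0$, the surface $F_\tau(rS_\varphi)$ solves \eqref{eq:main} if and only if $\CF'=\frac12r^2\lambda\CA'$. Let $K_1$ be the span of the coordinate functions on $S^2$.

\begin{lemma}\label{lem:ift}
For $(r,\tau)$ near $(0,0)$ the system
\begin{equation}\label{eq:aux}
\CF'-\kappa\CA'=\langle\beta,x\rangle,\qquad\CA=4\pi,\qquad\varphi\perp K_1
\end{equation}
has a unique solution $(\varphi,\kappa,\beta)$ in a fixed neighborhood of $0$ in $C^{4,\frac12}(S^2)\times\bR\times\bR^3$. It is smooth in $(r,\tau,x)$, it is analytic in $(r,\tau)$ if $g$ is analytic, and
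\begin{equation}\label{eq:size}
\|\varphi\|_{C^{4,\frac12}}+|\kappa|+|\beta|\le C\|g^{r,\tau}-\delta\|_{C^5(B_{11/10})}\le Cr^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $r=0$ the zero triple is a solution. The linearization there is
\[
(\psi,\kappa,\beta)\mapsto\Big(\tfrac12\Delta(\Delta+2)\psi-2\kappa-\langle\beta,x\rangle,\ 2\int_{S^2}\psi\Big).
\]
Since $\Delta(\Delta+2)$ is self-adjoint with kernel $\bR\oplus K_1$, this is an isomorphism from $(C^{4,\frac12}\cap K_1^\perp)\times\bR\times\bR^3$ onto $C^{0,\frac12}\times\bR$. We apply the implicit function theorem, in its analytic version if $g$ is analytic. It bounds the solution by the error of the zero triple, which gives \eqref{eq:size}. Smoothness in $x$ follows from elliptic regularity.
\end{proof}

Write $\varphi(r,\tau)$ for this solution, and for $r>0$ set $\Sigma(r,\tau)=F_\tau(rS_{\varphi(r,\tau)})$. This sphere has area $4\pi r^2$. The coefficient of $r^2$ in the next expansion agrees with \cite{MT}. We include the short derivation in our normalization.

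\begin{proposition}\label{prop:G}
There is a smooth function $G$ near $(0,0)$, even in $r$ and analytic if $g$ is analytic, such that
\[
\CF(\Sigma(r,\tau))=4\pi-\tfrac{2\pi}3r^2G(r,\tau),\qquad G=\Sc(\tau)+r^2E(\tau)+r^4G_2(r,\tau)
\]
with $G_2$ smooth.
\end{proposition}

\begin{proof}
The map $x\mapsto-x$ pulls $g^{r,\tau}$ back to $g^{-r,\tau}$. By uniqueness, $\varphi(-r,\tau)(x)=\varphi(r,\tau)(-x)$. Hence $\CF(r,\tau,\varphi(r,\tau))$ is even in $r$, and it suffices to expand it up to $O(r^5)$. Below, curvatures are evaluated at $\tau$.

The geodesic sphere of radius $\rho$ has area $4\pi\rho^2(1-\frac1{18}\Sc\rho^2+O(\rho^4))$ and energy
\[
4\pi-\tfrac{2\pi}3\Sc\rho^2+\big(\tfrac\pi{27}\Sc^2-\tfrac\pi{15}\Delta\Sc\big)\rho^4+O(\rho^5),
\]
see \cite[Section 1.3]{MT}. So if $\bar\varphi=O(r^2)$ is the constant with $\CA(r,\tau,\bar\varphi)=4\pi$, then
\[
\CF(r,\tau,\bar\varphi)=4\pi-\tfrac{2\pi}3r^2\big(\Sc+\tfrac1{10}r^2\Delta\Sc\big)+O(r^5).
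\]
Write $\varphi-\bar\varphi=r^2\psi+O(r^3)$. The constraints give $\psi\perp\bR\oplus K_1$. By \cite[Proposition 2.1]{LMS}, $\CF'(r,\tau,0)=-2r^2Z(x,x)+O(r^3)$ modulo constants. The terms of order $r^2$ in \eqref{eq:aux} therefore give $\frac12\Delta(\Delta+2)\psi=2Z(x,x)$. As $Z(x,x)$ is a spherical harmonic of degree two, $\psi=\frac16Z(x,x)$.

The function $\varphi$ is critical for $\CF-\kappa\CA$ on $K_1^\perp$, and $\bar\varphi\in K_1^\perp$ has the same area. Taylor's formula at $\varphi$ and $\int_{S^2}Z(x,x)^2=\frac{8\pi}{15}|Z|^2$ yield
\[
\CF(r,\tau,\bar\varphi)-\CF(r,\tau,\varphi)=\frac{r^4}4\int_{S^2}\psi\,\Delta(\Delta+2)\psi+O(r^5)=\frac{4\pi}{45}r^4|Z|^2+O(r^5).
\]
The claim follows because $\frac{4\pi}{45}=\frac{2\pi}3\cdot\frac2{15}$.
\end{proof}

\section{The reduced equation}
\label{sec:equation}

Parameterize $\Sigma(r,\tau)$ by $X(r,\tau,x)=F_\tau\big(r(1+\varphi(r,\tau)(x))x\big)$ and put $\eps=r+|\tau|$. Since $F_0=\mathrm{id}$, $F_\tau(0)=\tau$, and $\varphi$ is $r^2$ times a smooth function, we have
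\[
\p_rX=x+O(\eps),\qquad\p_\tau X=\mathrm{id}+O(\eps),\qquad\nu=x+O(\eps).
\]
Hence a family $\Sigma(r(t),\tau(t))$ has outward normal speed
\begin{equation}\label{eq:speed}
f=\dot r+\langle\dot\tau,x\rangle+O\big(\eps(|\dot r|+|\dot\tau|)\big).
\end{equation}

\begin{lemma}\label{lem:crit}
For small $r>0$ and $\tau$, the sphere $\Sigma(r,\tau)$ is of Willmore type if and only if $\p_\tau G(r,\tau)=0$.
\end{lemma}

\begin{proof}
Varying $\tau$ preserves the area, so the condition is necessary. A variation with normal speed $f$ corresponds to a variation of the graph function by $r^{-1}(1+O(\eps))f$. By \eqref{eq:aux} and \eqref{eq:speed}, the derivative of $\CF(\Sigma(r,\cdot))$ in the direction $\beta$ is thus
\[
\frac1r\int_{S^2}\langle\beta,x\rangle\big(\langle\beta,x\rangle+O(\eps|\beta|)\big)=\frac1r\Big(\frac{4\pi}3+O(\eps)\Big)|\beta|^2 .
\]
If it vanishes, then $\beta=0$.
\end{proof}

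\begin{lemma}\label{lem:near}
Let $\Sigma_k\to p$ be spheres of Willmore type which, after translation and scaling, converge smoothly to the unit sphere. Then $\Sigma_k=\Sigma(r_k,\tau_k)$ for large $k$, where $(r_k,\tau_k)\to(0,0)$ and $\p_\tau G(r_k,\tau_k)=0$. For a smooth family of such spheres, $r$ and $\tau$ depend smoothly on the parameter.
\end{lemma}

\begin{proof}
Define $r_k$ by $|\Sigma_k|=4\pi r_k^2$ and let $y_k$ be the Euclidean barycenter of $\Sigma_k$. For $\tau=y_k+r_k\eta$ with $\eta$ small, write $\Sigma_k=F_\tau(r_kS_{\varphi_{k,\eta}})$. The functions $\varphi_{k,\eta}(x)$ converge smoothly in $(\eta,x)$ to the graph function of the unit sphere about $-\eta$, which is $-\langle\eta,x\rangle+O(|\eta|^2)$. By the implicit function theorem there is a unique small $\eta_k$ with $\varphi_{k,\eta_k}\perp K_1$. It tends to $0$ and depends smoothly on the surface.

Now $\varphi_{k,\eta_k}\to0$, so $\CF'\to0$ and $\CA'\to2$, and hence $r_k^2\lambda_k\to0$. Thus $(\varphi_{k,\eta_k},\frac12r_k^2\lambda_k,0)$ is the solution from Lemma~\ref{lem:ift}, and Lemma~\ref{lem:crit} applies.
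\end{proof}

Assume now that $\nabla\Sc(p)=0$, and split $\tau=y+z\in N\oplus N^\perp$. Near the origin the equation $\p_zG=0$ has a unique solution $z=\zeta(r,y)$. It is even in $r$, and $\zeta=O(r^2+|y|^2)$ since $\p_y\p_zG(0,0)=0$. Put
\[
\Gamma(r,y)=G\big(r,y+\zeta(r,y)\big)-G\big(r,\zeta(r,0)\big).
\]
Then $\p_\tau G(r,y+z)=0$ if and only if $z=\zeta(r,y)$ and $\p_y\Gamma(r,y)=0$. By Proposition~\ref{prop:G},
\[
\Gamma(r,y)=\tfrac16\nabla^3\Sc(p)(y,y,y)+r^2\langle\nabla E(p),y\rangle+O\big((|r|+|y|)^4\big).
\]

\begin{definition}
Let $\Gamma_m$ be the non-zero homogeneous term of lowest degree $m$ in the Taylor series of $\Gamma$ in $(r,y)$. The \emph{leading polynomial} is $P(\xi)=\Gamma_m(1,\xi)$. If the Taylor series vanishes, we put $P=0$ and $m=3$.
\end{definition}

This gives \eqref{eq:cubic}. By Taylor's theorem, $\Gamma(r,r\xi)=r^m(P(\xi)+rR(r,\xi))$ with $R$ smooth. Therefore, for $\xi$ in a bounded set and small $r>0$, the critical points of $G(r,\cdot)$ near $0$ with $y=r\xi$ are given by
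\begin{equation}\label{eq:reduced}
\tau=r\xi+\zeta(r,r\xi),\qquad\nabla P(\xi)+r\,\p_\xi R(r,\xi)=0 .
\end{equation}

\section{The foliation}
\label{sec:foliation}

\begin{proposition}\label{prop:fol}
Let $\tau$ be a smooth curve on $(0,r_0)$ with $\p_\tau G(r,\tau(r))=0$ and $\tau(r)\to0$ as $r\to0$. If the spheres $\Sigma(r,\tau(r))$ have positive outward normal speed for small $r$, they form a Willmore foliation at $p$. This is the case if $\limsup_{r\to0}|\tau'(r)|<1$, and then the foliation is uniformly centered.
\end{proposition}

\begin{proof}
The spheres are of Willmore type by Lemma~\ref{lem:crit}. Let $\Omega_r$ be the closed ball bounded by $\Sigma(r,\tau(r))$. Positivity of the speed gives $\Omega_r\subset\operatorname{int}\Omega_{r'}$ for $r<r'$. The $\Omega_r$ shrink to $p$, so each has $p$ in its interior. The map $(x,r)\mapsto X(r,\tau(r),x)$ is an injective local diffeomorphism. Its image is $\bigcup_r\Omega_r\setminus\{p\}$, since a point $q\neq p$ of this set lies on $\p\Omega_r$ for $r=\inf\{s:q\in\Omega_s\}$.

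If $|\tau'|\le\theta<1$ near $0$, the speed is positive by \eqref{eq:speed}. Moreover $|\tau(r)|\le\theta r$, so the distance from $p$ to the leaf is at least $(1-\theta-o(1))r$.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm:main}(ii)]
By the implicit function theorem, \eqref{eq:reduced} has a smooth solution $\xi(r)$ near $r=0$ with $\xi(0)=\xi$. The corresponding curve $\tau(r)$ satisfies $\tau(0)=0$ and $\tau'(0)=\xi$, so Proposition~\ref{prop:fol} applies. Finally, $r^{-1}X(r,\tau(r),x)\to\xi+x$ smoothly in $x$.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c)$\Rightarrow$(a) in Theorem~\ref{thm:analytic}]
Assume (b). By the theorem of \cite{LauM} quoted in the introduction and Lemma~\ref{lem:near}, a subsequence satisfies $\Sigma_k=\Sigma(r_k,\tau_k)$ with $\p_\tau G(r_k,\tau_k)=0$. The condition on the position of $p$ gives $\limsup|\tau_k|/r_k<1$. Thus the closure of the semianalytic set
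\[
\{(r,\eta):r>0,\ \p_\tau G(r,r\eta)=0\}
\]
contains a point $(0,\xi)$ with $|\xi|<1$. By the curve selection lemma \cite{Loj}, there is an analytic arc $(r(s),\eta(s))$ that starts at $(0,\xi)$ and lies in this set for $s>0$. After an analytic change of parameter, $r(s)=s^n$. This is (c).

Assume (c). By Artin's approximation theorem \cite{Artin}, a formal solution of a system of analytic equations agrees to any given order with a convergent one. So we may take $\eta$ to be convergent. Then $\tau(r)=r\eta(r^{1/n})$ satisfies
\[
\tau'(r)=\eta(r^{1/n})+\tfrac1nr^{1/n}\eta'(r^{1/n})\to\eta(0),
\]
and Proposition~\ref{prop:fol} gives (a).
\end{proof}

\section{Uniqueness}
\label{sec:uniqueness}

Let $\{\Sigma_t\}$ be any Willmore foliation at $p$, and let $T$ be the smooth function on $U\setminus\{p\}$ with $T=t$ on $\Sigma_t$. A small punctured ball about $p$ that misses $\Sigma_t$ is connected and meets $\{T<t\}$, so it lies in this set. Hence $T(x)\to0$ as $x\to p$, and for small $t$ the leaf $\Sigma_t$ bounds the region $\{T<t\}\cup\{p\}$.

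We use the following results on surfaces in Euclidean space $\bR^3$.

\begin{itemize}
\item (Simon \cite[Section 1]{Simon}.) A closed connected surface $\Sigma$ satisfies the estimate $(\diam\Sigma)^2\le C|\Sigma|\int_\Sigma H^2$, and for all $y\in\bR^3$ and $\rho>0$
\begin{equation}\label{eq:simon}
\frac{|\Sigma\cap B_\rho(y)|}{\rho^2}+\int_\Sigma\frac{|(x-y)^\perp|^2}{|x-y|^4}\le C\int_\Sigma H^2 .
\end{equation}
\item (Bryant \cite{Bryant}.) An embedded Willmore sphere is round.
\item (Kuwert and Sch\"atzle \cite[Lemma 5.1]{KS}.) Let $\Sigma$ be a non-compact properly embedded Willmore surface with
\[
\int_\Sigma|A|^2<\infty\qquad\text{and}\qquad\liminf_{\rho\to\infty}\frac{|\Sigma\cap B_\rho|}{\pi\rho^2}<2 .
\]
Then its image under an inversion about a point not on $\Sigma$, with that point added, is a smooth closed Willmore surface.
\end{itemize}

The first step is an energy bound. The idea of estimating $\lambda$ by a dilation is taken from \cite{LM,LauM}. Here we need the dependence on the energy. A superscript $e$ refers to the Euclidean metric.

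\begin{lemma}\label{lem:energy}
There is $t_1>0$ such that $\CF(\Sigma_t)$, $|\lambda(t)|$ and $\int_{\Sigma_t}|A^e|^2\dmu^e$ are bounded for $t\le t_1$.
\end{lemma}

\begin{proof}
Write $a=|\Sigma_t|$, $w=\CF(\Sigma_t)$ and $d=\max_{\Sigma_t}|x|$, and let $t$ be small. In $B_d$ we have $|g-\delta|\le Cd^2$ and $|\p g|\le Cd$. The position vector field satisfies $\operatorname{div}_{\Sigma_t}x=2+O(d^2)$. So the first variation formula gives $a\le Cd\sqrt{aw}$, that is,
\[
a\le Cd^2w .
\]
By the Gauss equation and the Gauss--Bonnet theorem, $\int|A|^2\le4w+Ca\le Cw$. As $|A^e|\le C(|A|+d)$, also $\int|A^e|^2\dmu^e\le Cw$. The leaf encloses $0$, so Simon's diameter estimate yields
\begin{equation}\label{eq:diam}
d^2\le Caw .
\end{equation}

By scale invariance, the energy of $e^s\Sigma_t$ equals the energy of $\Sigma_t$ in the metric $g_{ij}(e^sx)$. The $s$-derivative of this metric at $s=0$ is $h=x^k\p_kg$, and $|h|\le Cd^2$, $|\nabla h|\le Cd$. The corresponding variation of $H$ is $O(|h||A|+|\nabla h|)$, and that of the area element is $O(|h|)$. So the variation of the energy is bounded by
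\[
C\int_{\Sigma_t}\big(d^2|A|^2+d|H|\big)\dmu\le Cd^2w .
\]
By \eqref{eq:main} this variation equals $\frac\lambda2(2+O(d^2))a$. Hence
\begin{equation}\label{eq:lambda}
|\lambda|a\le Cd^2w .
\end{equation}

Along the foliation we have $w'=\frac\lambda2a'$ and $a'\ge0$. Therefore
\[
|(\log w)'|\le Cd^2(\log a)' .
\]
Choose $t_1$ such that $Cd^2\le\frac14$ for $t\le t_1$. From here on, constants may depend on the foliation. Integration gives $w\le Ca^{-1/4}$, and then $d^2\le Ca^{3/4}$ by \eqref{eq:diam}. Inserting this we get $|(\log w)'|\le Ca^{-1/4}a'$, which is integrable on $(0,t_1)$. So $w$ is bounded, and $|\lambda|\le Cw^2$ by \eqref{eq:diam} and \eqref{eq:lambda}.
\end{proof}

For the rest of this section, balls, $A$ and integrals refer to the Euclidean metric. The next lemma is a standard $\eps$-regularity statement, proved by the argument of Choi and Schoen \cite{CS}.

\begin{lemma}\label{lem:reg}
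There is $\eps_0>0$ such that the following hold for $\Sigma=\Sigma_t$ with $t\le t_1$, for $y\in\bR^3$ and for $0<\rho\le1$.
\begin{enumerate}[(i)]
\item If $|A|\le\Lambda/\rho$ on $\Sigma\cap B_\rho(y)$, then $|\nabla^kA|\le C(k,\Lambda)\rho^{-1-k}$ on $\Sigma\cap B_{\rho/2}(y)$.
\item If $\int_{\Sigma\cap B_\rho(y)}|A|^2\le\eps_0$, then $|A|\le8/\rho$ on $\Sigma\cap B_{\rho/2}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Scale to $\rho=1$. The ambient metric stays bounded in every $C^k$, and the multiplier stays bounded. Locally $\Sigma$ is a graph with a $C^2$ bound over a disc of fixed radius. By \eqref{eq:main}, the mean curvature $H_g$ with respect to $g$ is a bounded function with bounded Laplacian, in a metric with a Lipschitz bound. So $H_g$ is bounded in $C^{1,\alpha}$ on a smaller disc. The prescribed mean curvature equation then bounds the graph in $C^{3,\alpha}$. Now iterate the Schauder estimates.

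(ii) Let $x_0$ maximize $(\rho-|x-y|)|A|(x)$ on $\Sigma\cap\bar B_\rho(y)$. If the maximum is at most $4$, we are done. Otherwise put $s=1/|A|(x_0)$. Then $B_{2s}(x_0)\subset B_\rho(y)$, and $|A|\le2/s$ on $\Sigma\cap B_{2s}(x_0)$. By (i), $|A|\ge1/(2s)$ on an intrinsic disc about $x_0$ of radius comparable to $s$. So the integral of $|A|^2$ is at least a fixed constant $c>0$, and we take $\eps_0<c$.
\end{proof}

The following lemma is the key step. It exploits the other leaves, which have to fill the space between two sheets of a given leaf. Fix $\rho_1\le1$ with $T\le t_1$ on $B_{\rho_1}\setminus\{0\}$.

\begin{lemma}\label{lem:sheets}
There is $\sigma\in(0,1)$ with the following property. Let $(x',x_3)$ be Euclidean coordinates with arbitrary origin and axes, and suppose that the box
\[
[-2s,2s]^2\times[-\sigma s,\sigma s]
\]
lies in $B_{\rho_1}(p)\setminus\{p\}$. Then no leaf contains the graphs of two continuous functions $u_-<u_+$ on $[-2s,2s]^2$ with $|u_\pm|\le\sigma s$ while being disjoint from $D=\{u_-(x')<x_3<u_+(x')\}$.
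\end{lemma}

\begin{proof}
Suppose that $\Sigma_t$ is such a leaf, and scale to $s=1$. The set $D$ is connected, so $T-t$ has a sign on it. We assume $T<t$ on $D$; in the other case, replace the minimum below by a maximum. The function
\[
\theta(x')=\min\{T(x',x_3):u_-(x')\le x_3\le u_+(x')\}<t
\]
is continuous. The minimum is attained at a point of $D$, and there $\p_3T=0$. Thus for each $x'$ the leaf $\Sigma_{\theta(x')}$ is tangent to $e_3$ at a point of $D$ over $x'$.

For $a,b\in[-1,1]$ consider the compact intervals
\[
I_a=\theta(\{a\}\times[-1,1]),\qquad J_b=\theta([-1,1]\times\{b\}).
\]
Every $I_a$ meets every $J_b$. Either all $I_a$ have a common point $c$, or two of them are disjoint. In the second case a number $c$ between these two lies in every $J_b$. After exchanging $x_1$ and $x_2$ if necessary, we may assume $c\in I_a$ for all $a$.

For any integer $n\ge1$ we thus find points $z_1,\dots,z_n\in\Sigma_c\cap D$ over $[-1,1]^2$, with first coordinates $-1+(2j-1)/n$, at which the single leaf $\Sigma_c$ is tangent to $e_3$. The balls $B_{1/n}(z_j)$ are disjoint. By Lemma~\ref{lem:energy} we can fix $n$, depending only on the foliation, so that the integral of $|A|^2$ over the part of $\Sigma_c$ in one of these balls is at most $\eps_0$. By Lemma~\ref{lem:reg}, $|A|\le8n$ on $\Sigma_c\cap B_{1/(2n)}(z_j)$ for this $j$.

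Follow the geodesic of $\Sigma_c$ from $z_j$ in the direction $e_3$ for length $1/(8n)$. As a space curve it has curvature at most $8n$, so its height increases by at least $1/(16n)$. It stays over $[-2,2]^2$, and it cannot meet the two graphs because $c\ne t$. So it stays in $D$, and $2\sigma\ge1/(16n)$. This is a contradiction for $\sigma=1/(40n)$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\tilde\Sigma_k=s_k^{-1}(\Sigma_{t_k}-y_k)$, where $t_k$, $y_k$ and $s_k>0$ tend to zero. Suppose that the curvature of $\tilde\Sigma_k$ is locally uniformly bounded in an open set $O\subset\bR^3$. Then a subsequence converges in $O$, smoothly and with multiplicity one, to a properly embedded Willmore surface, which may be empty or disconnected.
\end{lemma}

\begin{proof}
By \eqref{eq:simon} and Lemma~\ref{lem:reg}(i), a subsequence converges locally smoothly, as a union of boundedly many disjoint graphs. The limit is Willmore since the rescaled metrics tend to $\delta$ and $s_k^2\lambda(t_k)\to0$.

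Let $z\in O$ be a point of the limit. In a small neighborhood of $z$ only those sheets appear whose limits pass through $z$. These limits have a common tangent plane at $z$, since a transversal intersection would persist for large $k$. In coordinates centered at $z$ and adapted to this plane, $\tilde\Sigma_k$ is therefore the union of graphs $u_k^1<\dots<u_k^l$ whose limits are $O(|x'|^2)$.

Suppose $l\ge2$. Fix a small $s>0$ and consider the two boxes $[-2s,2s]^2\times[-\sigma s,\sigma s]$ translated by $\pm3se_1$. They are disjoint, so for each $k$ one of them misses the rescaled position of $p$. Over its base, $|u^1_k|,|u_k^2|\le Cs^2+o(1)\le\sigma s$ for large $k$. Scaling back, we contradict Lemma~\ref{lem:sheets}. Hence $l=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $t_k\to0$. Choose $y_k\in\Sigma_{t_k}$ where $|A|$ is maximal, and put $s_k=1/|A|(y_k)$. Comparison with an enclosing sphere shows $s_k\to0$. By Lemma~\ref{lem:compact}, a subsequence of $\tilde\Sigma_k=s_k^{-1}(\Sigma_{t_k}-y_k)$ converges in $\bR^3$ with multiplicity one to a properly embedded Willmore surface $\Sigma_\infty$, with $0\in\Sigma_\infty$ and $|A|(0)=1$. Lemma~\ref{lem:energy} and \eqref{eq:simon} give
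\begin{equation}\label{eq:limit}
|\Sigma_\infty\cap B_\rho|\le C\rho^2,\qquad\int_{\Sigma_\infty}\Big(|A|^2+\frac{|x^\perp|^2}{|x|^4}\Big)<\infty .
\end{equation}
Let $\Sigma_*$ be the component through $0$. Its compact subdomains embed in $S^2$, so it has genus zero. We claim that it is compact.

Suppose not, and let $R_j\to\infty$. Choose $k_j$ so large that $R_js_{k_j}\to0$ and that $R_j^{-1}\tilde\Sigma_{k_j}$ approximates $R_j^{-1}\Sigma_\infty$ in $B_j$ with an error less than $1/j$ in area and in the integral of $|A|^2+|x^\perp|^2$. By \eqref{eq:limit}, the integral of $|A|^2+|x^\perp|^2$ over $R_j^{-1}\tilde\Sigma_{k_j}$ tends to zero on compact subsets of $O=\bR^3\setminus\{0\}$. So Lemma~\ref{lem:reg}(ii) allows us to apply Lemma~\ref{lem:compact} in $O$. The limit has multiplicity one and satisfies $A=0$ and $x^\perp=0$. It is thus a union of planes through the origin, and since it is embedded in $O$, there is at most one plane. Using the area bound in \eqref{eq:limit} near the origin, we conclude that
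\[
\liminf_{\rho\to\infty}\frac{|\Sigma_*\cap B_\rho|}{\pi\rho^2}\le1 .
\]
We now argue as in \cite{KS}. By the result of Kuwert and Sch\"atzle, an inversion turns $\Sigma_*$ into a smooth closed Willmore surface. It has genus zero and it is embedded, the added point having density one. By Bryant's theorem it is round. Then $\Sigma_*$ is a plane, contradicting $|A|(0)=1$.

So $\Sigma_*$ is an embedded Willmore sphere, hence round. As $\tilde\Sigma_k$ is connected, all of it converges to $\Sigma_*$. The sequence $t_k$ was arbitrary, so the first assertion follows.

By Lemma~\ref{lem:near}, $\Sigma_t=\Sigma(r(t),\tau(t))$ for small $t$, with smooth $r$ and $\tau$ and $\p_\tau G(r,\tau)=0$. The outward normal speed is positive. Evaluating \eqref{eq:speed} at a point $x\in S^2$ with $\langle\dot\tau,x\rangle=-|\dot\tau|$ gives
\[
(1-C\eps)|\dot\tau|<\dot r+C\eps|\dot r| .
\]
Hence $\dot r>0$, and we can use $r$ as the parameter. Together with Proposition~\ref{prop:fol} this proves the second assertion. We also obtain $\limsup_{r\to0}|\tau'(r)|\le1$, and therefore
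\begin{equation}\label{eq:cone}
\limsup_{r\to0}|\tau(r)|/r\le1 .\qedhere
\end{equation}
\end{proof}

In particular $\CF(\Sigma_t)\to4\pi$. This proves (a)$\Rightarrow$(b) in Theorem~\ref{thm:analytic} and completes the proof of that theorem.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Write a given Willmore foliation as $\Sigma(r,\tau(r))$. Letting $r\to0$ in $\p_\tau G(r,\tau(r))=0$ gives $\nabla\Sc(p)=0$. Let $r\xi(r)$ be the component of $\tau(r)$ in $N$. Then $\limsup|\xi(r)|\le1$ by \eqref{eq:cone}, and \eqref{eq:reduced} holds. So every accumulation point of $\xi(r)$ as $r\to0$ is a critical point of $P$ in the closure of $B^N$. This proves (i). It also shows that the foliation is uniformly centered if $P$ has no critical point on $\p B^N$.

If the scaled leaves converge to the unit sphere about a non-degenerate critical point $\xi$, then $\xi(r)\to\xi$. The uniqueness part of the implicit function theorem for \eqref{eq:reduced} identifies the foliation with the one from section~\ref{sec:foliation}. This proves (ii).

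In (iii) there are finitely many critical points in the closed ball. The continuous curve $\xi(r)$ therefore converges to one of them, and (ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bott}]
The submanifold $Y$ lies in the graph of $\zeta(0,\cdot)$ and has the same dimension, so the two agree near $p$. Put $e(y)=E(y+\zeta(0,y))$. On $Y$ the function $\Sc$ is constant and its gradient vanishes. Since $\zeta(r,y)=\zeta(0,y)+O(r^2)$, Proposition~\ref{prop:G} gives
\[
\Gamma(r,y)=r^2\big(e(y)-e(0)\big)+O(r^4|y|).
\]
If $\nabla e(0)\ne0$, then $P$ is a non-zero linear function. If $0$ is a non-degenerate critical point of $e$, then $P(\xi)=\frac12\nabla^2e(0)(\xi,\xi)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
Let $q=O(|x|^3)$ be a polynomial, let $v=O(|x|^5)$ be a polynomial with $-8\Delta v=q$, and let $h$ be a harmonic homogeneous cubic. Near $p=0$ consider
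\[
g=u^4\delta,\qquad u=1+x_1x_2+h+v .
\]
Then $\Sc=u^{-5}q$, so $N=\bR^3$. Moreover $\Ric=-2\p^2(x_1x_2+h)+O(|x|^2)$, and hence
\[
|Z|^2=8+16\,\p_1\p_2h+O(|x|^2).
\]
Taking for $h$ combinations of $x_1x_2x_3$, $x_1^3-3x_1x_2^2$ and $x_2^3-3x_1^2x_2$, we can make $\p_1\p_2h$ any linear function. So for given $q$ the vector $\nabla E(0)$ can be prescribed freely.

For $q=\frac13\sum x_i^3$ and $\nabla E(0)=-\frac14(1,1,1)$ we get $P(\xi)=\sum(\frac13\xi_i^3-\frac14\xi_i)$. Its critical points are $(\pm\frac12,\pm\frac12,\pm\frac12)$. They are non-degenerate and have norm $\sqrt3/2<1$, so there are exactly eight foliations. For $q=-|x|^4$ and $\nabla E(0)\ne0$, the origin is a strict local maximum of $\Sc$, while $P$ is linear and non-zero. So there is no foliation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
On $(\bR/2\pi\mathbb Z)^3$ consider $g=dx^2+u(x)^{4/3}(dy^2+dz^2)$, and put $h=\frac23u'/u$. Then
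\[
\Sc=-4h'-6h^2=-\tfrac83u''/u,\qquad|Z|^2=\tfrac23(h')^2 .
\]
Let $V=-\cos x+\frac13\cos^3x+\frac15\sin^5x$. Take for $u$ the positive periodic first eigenfunction of $-\frac83\p_x^2-\eps V$ with mean value one. It is analytic, $u=1+O(\eps)$ in every $C^k$, and $\Sc=\eps V+\mathrm{const}$.

Since $V'=\sin^3x\,(1+\sin x\cos x)$, the critical points of $\Sc$ are the points with $x\in\{0,\pi\}$, and there $\Sc''=\Sc'''=0$. At these points $N=T_pM$, $\nabla^3\Sc=0$, $\nabla\Delta\Sc=0$ and $h''=-3hh'$. Thus \eqref{eq:cubic} is the linear function $-\frac8{15}h(h')^2\xi_1$. It remains to show $hh'\neq0$ at $0$ and $\pi$ for small $\eps>0$.

The functions $V$, $h$ and $h'$ have mean zero, and $h=O(\eps)$. The formula for $\Sc$ then gives $h=-\frac\eps4I+O(\eps^2)$ in $C^1$, where $I$ is the primitive of $V$ with mean zero. We have $V(x+\pi)=-V(x)$, and hence $I(x+\pi)=-I(x)$. The claim follows from $V(0)=-\frac23$ and $I(0)=-\frac12\int_0^\pi V=-\frac8{75}$.
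\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(iii)]
Let $g=e^{2v}\delta$, where $v=v(x_1)$ satisfies $v'''=e^{-1/|x_1|}$ and $v(0)=v'(0)=v''(0)=0$. We work in these Cartesian coordinates. Suppose that there is a Willmore foliation at $0$. Let $\Sigma=\Sigma(r,\tau)$ be a small leaf, with center $c=F_\tau(0)$ and enclosed region $\Omega$. By \eqref{eq:cone}, $\ell=r+|c_1|$ lies in $[r,3r]$.

Put $\eps=e^{-3/(4\ell)}$. In the slab $|x_1|\le\frac65\ell$, the function $v$ and each of its derivatives are $O(\eps)$. Hence, in every $C^k(B_{11/10})$, the map $x\mapsto(F_\tau(rx)-c)/r$ is $O(\eps)$-close to an orthogonal map, and $g^{r,\tau}-\delta=O(\eps)$. By \eqref{eq:size},
\[
H^e=\frac2r+O(\eps/r),\qquad\lambda=O(\eps/r^2).
\]
With $\nu$ the Euclidean normal, we have $\CF(\Sigma)=\frac14\int_\Sigma(H^e+2\p_\nu v)^2\dmu^e$ and $|\Sigma|=\int_\Sigma e^{2v}\dmu^e$. Translating $\Sigma$ in the direction $e_1$ and using \eqref{eq:main} gives
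\[
\int_\Sigma(H^e+2\p_\nu v)\,\p_\nu v'\dmu^e=\lambda\int_\Sigma e^{2v}v'\dmu^e .
\]
By the divergence theorem and the estimates above,
\[
\int_\Omega v'''\,dx=O(r\eps^2)=O\big(e^{-3/(2\ell)}\big).
\]
On the other hand, $v'''\ge0$, and $\Omega$ contains a ball of radius $r/100$ on which $|x_1|\ge\frac45\ell$. So the integral is at least a constant times $\ell^3e^{-5/(4\ell)}$. This is a contradiction for small $r$.
\end{proof}

\end{document}
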